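# Exact quench dynamics of plaquette and string order in the Wen-plaquette model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linear quench of the transverse Wen-plaquette model by elementary integrals, valid at every time and every quench time $\tau_Q$. From them we derive the logarithmic law for $d\langle F_i\rangle/dt$, with its crossover function in closed form and a uniform error bound. The same function governs smooth nonlinear ramps. We also prove that the string order left at the end of the linear quench oscillates under an envelope proportional to $\tau_Q^{-5/16}$, far below the Kibble–Zurek value $\tau_Q^{-1/16}$. All results hold for the quantum Ising chain as well.

## I. Introduction

Quantum simulators can drive a many-body system through a critical point and monitor it on the way. The Kibble–Zurek mechanism predicts the length and time scales of such a quench. It does not give the scaling functions, nor the fate of the order after the critical region is left.

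These questions also arise at a topological quantum phase transition (TQPT), where the order is carried by nonlocal operators [1]. The Wen-plaquette model [2] in a transverse field is a natural test case, because it decouples into Ising chains [3]. Zhang, Kou and Deng [4] studied its linear quench. Using an approximate mode occupation built on the instantaneous ground state, they found $d\langle F_i\rangle/dt\sim\ln|t-t_c|$ for the plaquette operator $F_i$. They computed the string order parameter only in equilibrium.

More is now known about the Ising chain. Its modes are Weber functions [5,6], and their momentum integrals have been studied numerically and through expansions [7,8]. Białończyk and Damski [9] proposed that the dynamical susceptibility is $(\ln\tau_Q)/2\pi$ plus an unspecified scaling function, and supported this ansatz numerically. Dziarmaga, Rams and Zurek [10] described the oscillations that follow the transition. The order parameter during a ramp has been simulated [11] and written as a Fredholm determinant, which was evaluated numerically [12]. Asymptotic laws are available for sudden quenches [13]. We know of none for the order that survives a slow ramp across the transition.

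Here we obtain three results:

1. An elementary solution for all times and rates, Eq. (16).
2. The complete logarithmic law, Eq. (19). It replaces the divergence of Ref. [4] by a finite peak, proves the ansatz of Ref. [9], and determines its unknown function.
3. The $\tau_Q^{-5/16}$ law for the final string order, with its oscillation phase, Eq. (25).

Section II recalls the mapping. Section III expresses the string order as a determinant. Section IV treats the quench, and Sec. V concludes. The longer estimates are in the Appendix.

## II. Mapping onto Ising chains

On the infinite square lattice, with the field as the unit of energy,

$$H=-g(t)\sum_iF_i-\sum_i\tau_i^x,\qquad F_i=\tau^y_i\tau^x_{i+\hat x}\tau^y_{i+\hat x+\hat y}\tau^x_{i+\hat y}. \tag{1}$$

The linear quench is $g=-t/\tau_Q$ for $t\le0$. It starts with all $F_i=1$ and crosses the TQPT, $g=1$, at $t_c=-\tau_Q$.

Each $\tau^x_j$ anticommutes with two plaquettes that are neighbours on a diagonal. Hence $F\to\sigma^x_m$, $\tau^x\to\sigma^z_m\sigma^z_{m+1}$ turns every diagonal into an independent Ising chain [3,4]. The initial states correspond as well. A nontrivial finite product of $\tau^x$'s anticommutes with some $F_i$, so its mean vanishes in both.

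Let $(u_k,v_k)$ be the Bogoliubov modes of the Jordan–Wigner fermions [5]. Their Bloch vector $\mathbf n=(2\,\mathrm{Re}\,u^*v,\ 2\,\mathrm{Im}\,u^*v,\ |u|^2-|v|^2)$ obeys

$$\dot{\mathbf n}=4\,\mathbf b\times\mathbf n,\qquad \mathbf b=(\sin k,\,0,\,g-\cos k),\qquad \langle F_i\rangle=\frac1\pi\int_0^\pi n_3\,dk. \tag{2}$$

We describe the rate of change by

$$\chi\equiv\frac1{\dot g}\frac{d\langle F_i\rangle}{dt}=\frac{4}{\pi\dot g}\int_0^\pi n_2\sin k\,dk. \tag{3}$$

For the linear quench put

$$\Lambda=\sqrt{2\tau_Q},\qquad a=\Lambda\sin k,\qquad x=\Lambda(\cos k-g),\qquad \varepsilon=\sqrt{a^2+x^2}.$$

Then

$$\partial_x\mathbf n=2\,(a,0,-x)\times\mathbf n,\qquad \mathbf n\to\hat z\quad(x\to-\infty). \tag{4}$$

## III. String order parameter out of equilibrium

For consecutive plaquettes on a diagonal, define

$$\psi=\lim_{m\to\infty}|\langle F_1F_2\cdots F_m\rangle|^{1/2}. \tag{5}$$

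In the ground state this is the parameter $\psi_1$ of Ref. [4]. It equals $(1-g^{-2})^{1/8}$ for $g>1$ and vanishes for $g<1$. It is also the longitudinal magnetization of the dual Ising chain.

Let $N(k)=\mathbf n\cdot\boldsymbol\sigma$, where $\sigma_{1,2,3}$ act on $(u,v)$. By Wick's theorem, $\langle F_1\cdots F_m\rangle^2$ is the modulus of the block Toeplitz determinant of order $m$ with symbol $N$.

Let $P_+$ project on nonnegative powers of $z=e^{ik}$, let $P_-=1-P_+$, and write $T(N)=P_+NP_+$. The Szegő–Widom theorem [14] applies to a smooth symbol whose determinant has no zeros and no winding. It states that the Toeplitz determinant, divided by the $m$th power of the geometric mean of $\det N$, tends to $\det T(N)T(N^{-1})$. Here $N^2=1$ and $\det N=-1$, so

$$\psi^4=\det T^2,\qquad T=T(N). \tag{6}$$

The components $n_{1,2}$ are odd in $k$ and $n_3$ is even. Thus $\sigma_1$, combined with conjugation of the Fourier coefficients, anticommutes with $T$. The spectrum of $T$ is therefore symmetric and lies in $[-1,1]$. This gives $\psi\|T^{-1}\|\le1$.

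Consider a smooth family of such symbols, with $\partial_sN=i[A,N]$ and $A$ Hermitian. One may always take $A=-\frac i2(\partial_sN)N$. Then

$$\partial_sT=i[P_+AP_+,T]+K,\qquad K=iP_+AP_-NP_++\text{h.c.}$$

The commutator leaves the spectrum unchanged. Wherever $\psi\ne0$, it follows that

$$\partial_s\ln\psi=\tfrac12\,\mathrm{tr}\,T^{-1}K. \tag{7}$$

We need two consequences. First, $|\partial_s\psi|$ is at most the trace norm of $P_+AP_-$. The $j$th row of this Hankel matrix has norm at most $C\min(\|A\|_\infty,\|\partial_k^2A\|_\infty/j^2)$. Summing over rows gives

$$|\psi_{s=1}-\psi_{s=0}|\le C\max_s\big(\|A\|_\infty\|\partial_k^2A\|_\infty\big)^{1/2}. \tag{8}$$

By continuity this holds even if $\psi$ vanishes along the path.

Second, suppose that $N=Y_-Y_+^{-1}$. Here $Y_\pm$ and their inverses are bounded and analytic inside ($+$) and outside ($-$) the unit circle. Such factors of a smooth symbol are smooth [15]. Then $T^{-1}=Y_+P_+Y_-^{-1}$, and

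$$P_-NT^{-1}P_+=Y_-P_+Y_-^{-1}-P_+.$$

This operator has a smooth kernel with diagonal $-Y_-'Y_-^{-1}/2\pi i$. Equation (7) becomes a form of Widom's variation formula [14]:

$$\partial_s\ln\psi=-\frac1{2\pi}\,\mathrm{Re}\oint\mathrm{tr}\,(A\,dY_-\,Y_-^{-1}). \tag{9}$$

## IV. Quench dynamics across the TQPT

### Elementary solution

Products of Weber functions have Mehler-type, or proper-time, integral representations [16]. Guided by these, consider

$$\mathbf V(\theta)=\frac{(a,\ -a\tan\theta,\ -x\sec^2\theta)}{\sqrt{\pi\tan\theta}}\;e^{-a^2\theta-x^2\tan\theta}. \tag{10}$$

Direct differentiation gives

$$\partial_x\mathbf V-2(a,0,-x)\times\mathbf V=-\frac{2\hat z}{\sqrt\pi}\,\partial_\theta\Big(\sqrt{\tan\theta}\,e^{-a^2\theta-x^2\tan\theta}\Big). \tag{11}$$

For $x\neq0$ the boundary terms vanish in both of the integrals

$$\mathbf R=\int_0^{\pi/2}\mathbf V\,d\theta,\qquad \mathbf W=\int_{\mathcal C}\mathbf V\,d\theta,$$

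so both solve the differential equation (4). The contour $\mathcal C$ is defined by

$$\tan\theta=v-i,\qquad \theta=\frac\pi4+\frac1{2i}\ln\frac{2+iv}{v}. \tag{12}$$

Here $v$ comes in from $+\infty$, circles the origin clockwise at a radius at most $1/2$, and returns to $+\infty$. Thus $\mathcal C$ runs from $\pi/2$ to $3\pi/2$ below the real axis, with $\mathrm{Re}\,\theta\ge\pi/4$. Square roots take their principal values.

Appendix 1 shows that, for $\varepsilon\ge1$,

$$\mathbf R=\Big(\frac a\varepsilon,\ -\frac a{2\varepsilon^3},\ -\frac x\varepsilon\Big)+O(\varepsilon^{-4}). \tag{13}$$

Each derivative improves this remainder by a factor $1/\varepsilon$. It also shows that $|\mathbf W|\le Ce^{-a^2/2}$ for $x>0$, and that for $x\ge1$

$$2\mathbf W=e^{i\pi/4+ix^2}(2x^2)^{ia^2/2}\Big[\rho(a)\,(1,\,i,\,a/x)+O(x^{-2}e^{-a^2/2})\Big], \tag{14}$$

$$\rho(a)=\frac{2\sqrt\pi\,a\,e^{-3\pi a^2/4}}{\Gamma(1+ia^2/2)},\qquad |\rho|^2=4p(1-p),\qquad p=e^{-\pi a^2}. \tag{15}$$

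The flow (4) preserves scalar and vector products. By Eq. (13), $|\mathbf R|=1$, and $\mathbf n=\mathbf R$ for $x<0$. For $x>0$, the solution $\mathbf R\times\mathbf W-i\mathbf W$ tends to zero at infinity, so it vanishes identically. For $a\ne0$ the vectors $\mathbf R$, $\mathrm{Re}\,\mathbf W$ and $\mathrm{Im}\,\mathbf W$ therefore form an orthogonal frame.

At $x=0$ the components $R_{1,2}$ are continuous. The substitution $y^2=x^2\tan\theta$ gives

$$R_3(0^\pm)=\mp\sqrt p,\qquad W_3(0^+)=(1-p)\sqrt p.$$

Hence $\mathbf n\cdot\mathbf R=1-2p$ for $x>0$, and $\mathbf n=(1-2p)\mathbf R+\mathrm{Re}(\beta\mathbf W)$ with a constant $\beta$. At $x=0^+$ the third component of $\mathbf R\times\mathbf n=\mathrm{Re}(i\beta\mathbf W)$ vanishes, so $\beta$ is real. Finally, $n_3(0)=\sqrt p$ fixes $\beta=2$. Therefore

$$\boxed{\ \mathbf n=\mathbf R\quad(x<0),\qquad \mathbf n=(1-2p)\,\mathbf R+2\,\mathrm{Re}\,\mathbf W\quad(x>0).\ } \tag{16}$$

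With Eq. (2), this gives $\langle F_i\rangle$ exactly for all $t$ and $\tau_Q$. For example, when $t\le t_c$,

$$\langle F_i\rangle=\frac2{\pi^{3/2}}\int_0^\pi\! dk\int_0^\infty\! dy\,\exp\Big[-y^2-a^2\arctan\frac{y^2}{x^2}\Big].$$

The advantage of this form is that it is Gaussian in $a$. The momentum integral near the critical point can then be done explicitly.

### The logarithmic law

Let $\tau_Q\ge1$ and define

$$X=\sqrt{2/\tau_Q}\,(t-t_c)=\Lambda(1-g),\qquad \mu=\sqrt{1+X^2}/\Lambda.$$

Equation (3) reads $\chi=\Lambda\int_0^\pi(I_0+\delta)\,dk$, where

$$I_0=\frac{a^2}{\pi(1+\varepsilon^2)^{3/2}},\qquad \delta(x,a)=-\frac2\pi\,a\,n_2-I_0.$$

Equations (4), (13) and (16), with the bound on $\mathbf W$, give

$$\begin{aligned}|\delta|&\le C(1+\varepsilon)^{-3}+C\,\mathbb 1_{x>0}\,e^{-a^2/3},\\ |\partial_x\delta|&\le C(1+\varepsilon)^{-4}+C\,\mathbb 1_{x>0}\,(1+x)\,e^{-a^2/3}.\end{aligned} \tag{17}$$

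It follows that $\chi=O(1)$ when $|g-1|\ge1/2$.

Now take $|g-1|\le1/2$. With $y=2\sin(k/2)$,

$$\Lambda\int_0^\pi I_0\,dk=\frac1\pi\int_0^2\frac{y^2\sqrt{1-y^2/4}}{(\mu^2+gy^2)^{3/2}}\,dy=\frac1\pi\Big(\ln\frac8\mu-2\Big)+O\Big(\mu\ln\frac2\mu\Big).$$

For $k\ge\pi/3$ we have $x\le0$ and $\varepsilon\ge\Lambda/\sqrt2$, so $\delta$ contributes $O(\Lambda^{-2})$. For $k\le\pi/3$ we have $0\le X-x\le a^2/\Lambda$ and $\Lambda\,dk=[1+O(a^2/\Lambda^2)]\,da$. Equation (17) then yields

$$\Lambda\int_0^\pi\delta\,dk=\int_0^\infty\delta(X,a)\,da+O(\mu).$$

To evaluate the last integral, insert Eq. (16) and use

$$I_0=\frac{2a^2}{\pi^{3/2}}\int_0^\infty\!\sqrt\theta\,e^{-(1+\varepsilon^2)\theta}d\theta,\qquad \int_0^\infty a^2e^{-a^2\theta}da=\frac{\sqrt\pi}{4\,\theta^{3/2}}.$$

The singularities at $\theta=0$ cancel in the difference, so the integrations may be interchanged. The result is

$$2\pi\int_0^\infty\delta(X,a)\,da=f(X)+\gamma_E+\ln\frac{\pi(1+X^2)}2.$$

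Here $\gamma_E$ is Euler's constant. With $w_X(\theta)=\sqrt{\tan\theta}\,e^{-X^2\tan\theta}$, the crossover function is

$$f(X)=\int_0^{\pi/2}\!\Big[\frac{w_X}{\theta^{3/2}}-\frac1\theta\Big]d\theta+2\,\mathbb 1_{X>0}\Big[\mathrm{Re}\!\int_{\mathcal C}\frac{w_X\,d\theta}{\theta^{3/2}}-\int_0^{\pi/2}\!\frac{w_X\,d\theta}{(\theta+\pi)^{3/2}}\Big]. \tag{18}$$

Adding the two contributions, we obtain, uniformly for $|t-t_c|\le\tau_Q/2$,

$$\boxed{\ \frac{d\langle F_i\rangle}{dt}=-\frac{1}{2\pi\tau_Q}\Big[\ln(64\pi\tau_Q)+\gamma_E-4+f(X)+O\Big(\mu\ln\frac2\mu\Big)\Big].\ } \tag{19}$$

For large $|X|$, apply Laplace's method to the real integrals in Eq. (18). For the $\mathbf W$ term, use Eq. (14) and stationary phase at $a=0$, where $a\rho\simeq2\sqrt\pi a^2$. This gives

$$f(X)=-\ln\frac{\pi X^2}2-\gamma_E+\begin{cases}O(X^{-4}),&X\to-\infty,\\[2pt] -\dfrac{2\pi\sin X^2}{(\ln X)^{3/2}}+O\big((\ln X)^{-5/2}\big),&X\to+\infty.\end{cases} \tag{20}$$

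The law of Ref. [4] thus holds for $\sqrt{\tau_Q}\ll|t-t_c|\ll\tau_Q$ and is cut off closer to $t_c$. The power $3/2$ agrees with the dephasing factor of Ref. [10].

Equation (18) shows that $f$ increases for $X\le0$. Equation (17) allows differentiation under the $a$ integral, and Eq. (4) then gives

$$f'(0)=8\int_0^\infty a^2e^{-\pi a^2/2}da=\frac{4\sqrt2}{\pi}>0.$$

Since $f\to-\infty$ at both ends, its maximum lies at a finite positive $X$. The plaquettes therefore change fastest a time of order $\sqrt{\tau_Q}$ after the transition, and

$$\max_t\Big|\frac{d\langle F_i\rangle}{dt}\Big|=\frac{\ln(64\pi\tau_Q)+\gamma_E-4+\max f+O(\tau_Q^{-1/2}\ln\tau_Q)}{2\pi\tau_Q}. \tag{21}$$

### Nonlinear ramps

Let $g=\lambda(t/\tau_Q)\ge0$, with $\lambda$ smooth on a finite interval. Suppose that the ramp starts in the ground state with $\lambda'=0$. Suppose also that $\lambda=1$ at exactly one point, which is interior and has $|\lambda'|=1$. Either direction is allowed.

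Put $\hat{\mathbf b}=\mathbf b/|\mathbf b|$ and

$$\mathbf m_1=\frac{\dot g\sin k}{4|\mathbf b|^3}\,\hat y,\qquad \mathbf m_2=-\frac{\hat{\mathbf b}\times\dot{\mathbf m}_1}{4|\mathbf b|}.$$

The vector $\hat{\mathbf b}+\mathbf m_1+\mathbf m_2$ satisfies Eq. (2) up to the source $\dot{\mathbf m}_2=O(\tau_Q^{-3}|\mathbf b|^{-5})$. The gap $|\mathbf b|$ is bounded below by a multiple of $k+|t-t_c|/\tau_Q$. Integrating the source gives

$$|\mathbf n-\hat{\mathbf b}-\mathbf m_1|\le C\tau_Q^{-2}\big[k+\max(t_c-t,0)/\tau_Q\big]^{-4}.$$

Keep $X=\sqrt{2/\tau_Q}\,(t-t_c)$ bounded. Modes with $k>k_1/\Lambda$ contribute $\pi^{-1}\int\sin^2k\,|\mathbf b|^{-3}dk+O(k_1^{-2})$ to $\chi$. This integral differs by $o(1)$ from its value for the linear quench.

Modes with $k<k_1/\Lambda$ lie within $O(k_1/X_0)$ of the third axis at the scaled time $-X_0$. From then on their equation converges to Eq. (4). If $g$ increases, we first rotate by $\pi$ about the first axis; both $n_2$ and $\dot g$ then change sign in Eq. (3).

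Let $\tau_Q$, $X_0$ and $k_1$ tend to infinity in that order. For every such ramp, uniformly for bounded $X$,

$$2\pi\chi=\ln(64\pi\tau_Q)+\gamma_E-4+f(X)+o(1).$$

### String order at the end of the linear quench

At $t=0$, Eqs. (13)–(16) reduce the symbol $N$ to

$$N^0=D\,G(\alpha)\,D^{-1},\qquad G=\begin{pmatrix}c&r\\ \bar r&-c\end{pmatrix},\qquad \alpha=2\Lambda\tan\frac k2. \tag{22}$$

Here $D=\Pi_-+z\Pi_+$ with $\Pi_\pm=(1\pm\sigma_2)/2$, and

$$c=2e^{-\pi\alpha^2}-1,\qquad r=\rho(\alpha)\,e^{iL(\alpha^2-a_0^2)+i\varphi},\qquad a_0=\sqrt{\ln2/\pi},$$

$$L=\tfrac12\ln(4\tau_Q)-1,\qquad \varphi=2\tau_Q+\frac\pi4+La_0^2. \tag{23}$$

These phases agree with Ref. [6]. Appendix 2 shows that replacing $N$ by $N^0$ changes $\psi$ by $O(L^2/\Lambda)$.

Write $\Psi(L,\varphi,\Lambda)$ for the string order of $N^0$, and regard its three parameters as independent. Appendices 3–5 prove that, for large $L$,

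$$\Psi=C_0\,\Lambda^{-1/2}e^{-L/8}\Big[\big|\cos(\varphi/2+\vartheta)\big|+O(L^{-1/2}+\Lambda^{-1/2})\Big]. \tag{24}$$

Here $C_0>0$ is a constant. With $\kappa=\ln2/2\pi$, the phase is

$$\vartheta=-\frac12\arg\Gamma(1+i\kappa)-\frac1{2\pi}\,\mathrm{PV}\!\int_0^\infty\frac{\ln|1-2e^{-u}|}{u-\ln2}\,du.$$

Substituting Eq. (23), we find, with a constant $C_*>0$,

$$\boxed{\ \psi(t=0)=\frac{C_*}{\tau_Q^{5/16}}\Big[\Big|\cos\Big(\tau_Q+\frac{\ln2}{4\pi}\ln\frac{4\tau_Q}{e^2}+\frac\pi8+\vartheta\Big)\Big|+O\Big(\frac1{\sqrt{\ln\tau_Q}}\Big)\Big].\ } \tag{25}$$

The exponent has two sources. The factor $\Lambda^{-1/2}\propto\tau_Q^{-1/4}$ scales as the square root of the excitation density. The factor $e^{-L/8}\propto\tau_Q^{-1/16}$ comes from the dispersion of the excitations during the rest of the ramp.

The dephasing integral behind the second factor, and the oscillation set by the mode with $p=1/2$, parallel the formula proposed for sudden quenches in Ref. [13]. By contrast, freezing the ground state at $g-1\sim\tau_Q^{-1/2}$ would give $\psi\sim\tau_Q^{-1/16}$ and no oscillation.

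## V. Conclusion

We have solved the linear quench of the transverse Wen-plaquette model by elementary integrals. The logarithmic singularity of the plaquette rate becomes a finite, delayed peak. Its shape, Eq. (18), is shared by smooth ramps in either direction. The string order vanishes in the final ground state, yet it survives the quench with an amplitude proportional to $\tau_Q^{-5/16}$.

We have proved that $C_*$ exists and is positive, but we have not evaluated it. Equation (25) is established only at the endpoint of the linear ramp.

Quenches of small Wen-plaquette lattices are now being studied on quantum hardware [17]. Because the $F_i$ commute, the same plaquette measurements give both $\langle F_i\rangle$ and the strings. Equation (25) could also be tested in a single Ising chain, by ramping the coupling to zero at fixed field and measuring the longitudinal magnetization.

## Appendix

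### 1. Estimates of R and W

On $0\le\theta\le\pi/4$, write the exponent in Eq. (10) as $-\varepsilon^2\theta-x^2(\tan\theta-\theta)$ and rescale $\theta$ by $\varepsilon^{-2}$. The relative corrections are $O(\theta^2+x^2\theta^3)$. This gives Eq. (13) and its derivatives.

The part $\theta\ge\pi/4$ is $O(e^{-\varepsilon^2/2})$, together with its $a$-derivatives. For the third component this uses $|x|\int_1^\infty w^{-1/2}e^{-x^2w}dw\le Ce^{-x^2}$. Equation (11) gives the same bound for its $x$-derivatives.

For $\mathbf W$, take the radius in Eq. (12) to be $\frac12\min(1,x^{-2})$. We have $d\theta=dv/[v(v-2i)]$, $\mathrm{Re}\,\theta\ge\pi/4$ and $|\theta|\le C\ln(2+x)$. Hence

$$|\partial_a^j\mathbf W|\le C_j\,e^{-a^2/2}\ln^j(2+x),$$

and Eq. (4) controls the $x$-derivatives.

For $x\ge1$, put $v=u/x^2$ and replace the factors regular at $v=0$ by their values there. The remainder is $x^{-2}e^{-\pi a^2/4}$ times a polynomially bounded function of $a$. Once the phase in Eq. (14) is extracted, its derivatives obey the same bound. The leading terms are Hankel integrals,

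$$\int v^{\nu-1}e^{-x^2v}\,dv=(p-1)\,\Gamma(\nu)\,x^{-2\nu},$$

with $\nu=-ia^2/2$ for $W_{1,2}$ and $\nu=1-ia^2/2$ for $W_3$. The reflection formula for $\Gamma$ gives Eqs. (14) and (15).

### 2. Replacement of the symbol

At $t=0$ we have $(x,a)=\Lambda(\cos k,\sin k)$ and $\partial_k=x\partial_a-a\partial_x$. The Bloch vector of $N^0$ is

$$\mathbf n^0=-c\,\mathbf b+\mathrm{Re}\,[\,r\,(\cos k,\,i,\,\sin k)\,].$$

By Eq. (13), $\mathbf R-\mathbf b$ and its $k$-derivatives are $O(\Lambda^{-2})$. For $|k|\ge\pi/4$, both $\mathbf n-\mathbf R$ and $\mathbf n^0-\mathbf b$ are exponentially small, with their derivatives.

For $|k|\le\pi/4$, use Eq. (14) with $x^2=\Lambda^2-a^2$. We reach $\mathbf n^0$ by the replacements

$$(1,i,a/x)\to(\cos k,i,\sin k),\qquad \ln x^2\to\ln\Lambda^2,\qquad a\to\alpha=a+O(|a|^3/\Lambda^2).$$

Each costs at most $L\Lambda^{-2}$ times a function with Gaussian decay in $a$. Each $k$-derivative costs at most a further factor $\Lambda L$. Thus, for $j\le2$,

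$$\|\partial_k^j(\mathbf n-\mathbf n^0)\|_\infty\le CL\Lambda^{-2}(\Lambda L)^j,\qquad \|\partial_k^j\mathbf n^0\|_\infty\le C(\Lambda L)^j.$$

Join $\mathbf n^0$ to $\mathbf n$ by normalized linear interpolation. Along this path $\|A\|_\infty\le CL\Lambda^{-2}$ and $\|\partial_k^2A\|_\infty\le CL^3$. Equation (8) gives $|\psi-\Psi|\le CL^2/\Lambda$, which is smaller than the error in Eq. (25).

### 3. Factorization of G

From now on $a$ denotes the argument $\alpha$ of $G$, continued to complex values, and $\bar r(a)=\overline{r(\bar a)}$. The map $z=(2i\Lambda-a)/(2i\Lambda+a)$ takes the upper half-plane to the unit disc. We use the steepest descent method of Deift and Zhou [18] to construct a matrix $\Phi$, analytic off the real axis, with $\Phi_-=G\Phi_+$.

In the strip $|\mathrm{Im}\,a|\le3/4$, the only zeros of $c$ are $\pm a_0$. Stirling's formula gives $|\rho|\le C|a|e^{-(\mathrm{Re}\,a)^2}$ there.

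Let $\Sigma$ consist of the two curves $s\pm\frac i2\tanh s$, $s\in\mathbb R$. With the real axis they bound four lenses, one in each quadrant. Put $U=1$ outside the lenses, and inside them

$$U=\begin{pmatrix}1&r/c\\0&1\end{pmatrix}\ \text{(quadrants 1, 3)},\qquad U=\begin{pmatrix}1&0\\-\bar r/c&1\end{pmatrix}\ \text{(quadrants 2, 4)}.$$

Since $c^2+r\bar r=1$, on the real axis

$$U_-GU_+^{-1}=\mathrm{diag}\,(c^{\,\mathrm{sgn}\,a},\,-c^{-\mathrm{sgn}\,a}).$$

Write $c^{\,\mathrm{sgn}\,a}=h\zeta$ with $\zeta=(a_0-a)/(a_0+a)$. Then $h>0$. Moreover, $\ln h$ is odd, has a Lipschitz derivative, and behaves as $2a_0/a$ at infinity. The function

$$d(a)=\exp\frac1{2\pi i}\int_{\mathbb R}\frac{\ln h(s)}{s-a}\,ds$$

is therefore even, bounded together with $1/d$, and $C^1$ up to the axis from either side. It satisfies $d_+=hd_-$.

Put $\Delta=\mathrm{diag}(1/d,\,d)$ above the axis and $\Delta=\mathrm{diag}(\zeta/d,\,-d/\zeta)$ below it. Define

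$$\Phi^0=U^{-1}\Delta S,\qquad S=e^{i\omega\sigma_3/2}\begin{pmatrix}(a_0-a)^{-1}&0\\(a_0+a)^{-1}&a_0-a\end{pmatrix},\qquad e^{i\omega}=(r\,d_+d_-)(a_0).$$

Then $\Phi^0_-=G\Phi^0_+$, $\det\Phi^0=\pm1$ and $\Phi^0(-a)=\sigma_3\Phi^0(a)$.

The apparent poles cancel. Just above $a_0$, the only entry that could be singular is

$$\Phi^0_{11}=\frac{e^{i\omega/2}/d-e^{-i\omega/2}\,r\,d/h}{a_0-a},$$

and its numerator vanishes at $a_0$ by the choice of $\omega$. The jump relation and the symmetry then exclude poles below $a_0$ and at $-a_0$.

To evaluate $\omega$, split $\ln h=\mathrm{sgn}(s)\ln|c|-\ln|\zeta|$. Use $\mathrm{PV}\!\int\ln|\zeta|\,ds/(s-a_0)=-\pi^2/2$, and put $u=\pi s^2$ in the other term. The result is

$$\omega=\varphi+2\vartheta-\pi/2. \tag{A1}$$

It remains to remove the jump $J=(\Phi^0_+)^{-1}\Phi^0_-$ across $\Sigma$. This jump does not depend on $\varphi$, has determinant one, and obeys

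$$|J-1|\le C|s|\,e^{-s^2/2-Ls\tanh s}.$$

Thus $J-1$ is $O(L^{-1/2})$ in supremum norm and $O(L^{-3/4})$ in mean-square norm.

We apply the small-norm theorem [18,19]. If $\|J-1\|_\infty$ is small enough, there is a unique $E$, analytic off $\Sigma$, with $E_+=JE_-$ and $E(\infty)=1$. It equals one plus the Cauchy integral of $(J-1)E_-$, and $\|E_--1\|_2\le C\|J-1\|_2$.

Here $J$ is Lipschitz and equals one where the curves cross, so $E$ is bounded and $\det E=1$. By uniqueness and the symmetry of $\Phi^0$, $E$ is even. Averaging its Cauchy integral over $\pm a$ gives

$$E(a)=1+\frac1{2\pi i}\int_\Sigma\frac{s\,(J-1)E_-}{s^2-a^2}\,ds.$$

The extra factor $s$ yields

$$|E-1|+|E'|\le CL^{-3/2}|a|^{-2},\qquad |a|\ge1. \tag{A2}$$

This bound holds up to $\Sigma$, because $J$ is analytic there and the contour can be shifted locally.

The matrix $\Phi=\Phi^0E$ now jumps only on the real axis. Call its columns $y$ and $\tilde y$. By Eq. (A2), $y=O(1/a)$ and $\tilde y=O(a)$ at infinity.

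Let $e=(1,-i)^T/\sqrt2$, which spans the range of $\Pi_-$. For $\Lambda=1$, fix a value $\varphi_1$ such that the first column of $\Phi^0(2i)$ is not orthogonal to $e$. That column does not depend on $L$, and at most one value of $\varphi$ modulo $2\pi$ is excluded. For large $L$, the number $q=-e^\dagger\tilde y(2i)/e^\dagger y(2i)$ is then bounded. Put

$$Y=D\,\Phi\,Q,\qquad Q=\begin{pmatrix}a+2i&q/(a-2i)\\0&1/(a-2i)\end{pmatrix}. \tag{A3}$$

The choice of $q$ removes the pole at $2i$. The symmetry $\Phi(-a)=\sigma_3\Phi(a)$ then removes the pole at $-2i$. The matrix $Y$ is bounded, $\det Y=\mp1$, and $N^0=Y_-Y_+^{-1}$. In particular, $T(N^0)$ is invertible at $(\varphi,\Lambda)=(\varphi_1,1)$.

### 4. Dependence on Λ and φ

Multiplication by $zD^{-1}$ maps the range of $P_+$ isometrically onto its subspace orthogonal to the constant vector $e$. Hence $T(N^0)$ is unitarily equivalent to $T(G)$ with the row and column of $e$ deleted.

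The spectrum of $T(G)$ depends only on $L$. A change of $\varphi$ is a constant unitary rotation. As for $\Lambda$, multiplication by $a+2i\Lambda$ identifies the Hardy space of the half-plane with that of the disc, and it commutes with $G$.

The vector $(a+2i\Lambda)\,y_+$ lies in the kernel of $T(G)$. This kernel is one-dimensional. Otherwise it would contain a vector orthogonal to $e$, contradicting the invertibility just proved. Let $\hat v$ be the normalized zero mode. From $dk=4\Lambda\,da/(a^2+4\Lambda^2)$,

$$|\langle e,\hat v\rangle|=\sqrt{8\pi\Lambda}\;|e^\dagger y(2i\Lambda)|\,/\,\|y_+\|_2.$$

Put $T_\eta=T(G)+\eta\,\hat v\hat v^\dagger$. By Cramer's rule, deleting the row and column of $e$ multiplies $\det T_\eta^2$ by $\langle e,T_\eta^{-1}e\rangle^2$. As $\eta\to0$, we find that $\Psi^4$ is $|\langle e,\hat v\rangle|^4$ times the product of the nonzero eigenvalues of $T(G)^2$. Therefore

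$$\Psi=Z(L)\,\sqrt\Lambda\;|e^\dagger y(2i\Lambda)|, \tag{A4}$$

where $Z$ is independent of $\Lambda$ and $\varphi$.

Since $\ln h$ is square integrable, $d(2i\Lambda)=1+O(\Lambda^{-1/2})$. With Eq. (A2) this gives

$$|e^\dagger y(2i\Lambda)|=\frac1{\sqrt2\,\Lambda}\Big[\Big|\sin\Big(\frac\omega2-\frac\pi4\Big)\Big|+O(L^{-3/2}+\Lambda^{-1/2})\Big]. \tag{A5}$$

### 5. Dependence on L

We determine $Z(L)$ at $(\varphi,\Lambda)=(\varphi_1,1)$. Here $\partial_LG=i[B,G]$ with $B=\frac12(a^2-a_0^2)\sigma_3$. In Eq. (9) we may therefore use the rapidly decreasing generator $A=\frac12D(B-GBG)D^{-1}$.

Put $M=\Phi Q$, so that $M_-=GM_+$. The matrices $D^{-1}D'$ and $GG'$ are anti-Hermitian and drop out of the real part. Hence

$$\partial_L\ln\Psi=\frac1{4\pi}\,\mathrm{Re}\int_{\mathbb R}(\Omega_+-\Omega_-)\,da,\qquad \Omega=\mathrm{tr}\,(BM'M^{-1}).$$

By Cauchy's theorem, the integral equals $-\oint\Omega\,da$ around the rectangle $|\mathrm{Re}\,a|\le\ell$, $|\mathrm{Im}\,a|\le1$, as $\ell\to\infty$. On this contour $U-1$ has Gaussian decay in $\ell$, so $U$ can be dropped. What remains is

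$$\Omega=\mathrm{tr}\,(B\Delta'\Delta^{-1})-(a+a_0)+\mathrm{tr}\,(\tilde BE'E^{-1})+\mathrm{tr}\,(E^{-1}\tilde BE\,Q'Q^{-1}),$$

where

$$\tilde B=S^{-1}BS=B+\begin{pmatrix}0&0\\1&0\end{pmatrix}$$

is a polynomial in $a$.

For the last three terms, shrink the rectangle to $\ell=1$. The jumps collected on $\Sigma$ are exponentially small in $L$. With $E=1$ these terms would be analytic inside the square. By Eq. (A2), they therefore contribute $O(L^{-3/2})$.

Collapse the first term back onto the real axis and integrate by parts. It contributes

$$-\int_{\mathbb R}(a^2-a_0^2)\,\mathrm{sgn}(a)\,\frac{c'}c\,da=4\int_0^\infty a\ln|c|\,da=\frac2\pi\int_0^2\frac{\ln|1-v|}v\,dv=-\frac\pi2.$$

The last integral is the sum of $-\pi^2/6$ from $[0,1]$ and $-\pi^2/12$ from $[1,2]$. Thus

$$\partial_L\ln\Psi(L,\varphi_1,1)=-\tfrac18+O(L^{-3/2}).$$

The error is integrable in $L$, and $e^\dagger y(2i)$ approaches a nonzero limit at the rate $L^{-3/2}$. Equation (A4) therefore gives $Z(L)=Z_0\,e^{-L/8}[1+O(L^{-1/2})]$ with $Z_0>0$. Together with Eqs. (A1), (A4) and (A5), this proves Eq. (24).
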